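\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\vol}{\mathrm{vol}_g}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A short proof of the convergence of time-sliced Feynman path integrals on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fukushima's theorem that time-sliced Feynman path integrals on a compact Riemannian manifold converge, uniformly in the Planck constant, to the Schr\"odinger propagator corrected by the scalar curvature. The proof uses no pseudodifferential calculus. The stability comes from Plancherel's theorem and an average over Gaussians, and the consistency from two integrations by parts. The argument also improves the rate and extends the convergence in operator norm to Sobolev spaces of every positive order.
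\end{abstract}

\section{Introduction}

\subsection{Main theorem}

Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension $n$, with distance $d$, Laplacian $\triangle\le 0$ and scalar curvature $R$. For a real potential $V\in C^\infty(M)$ and $\hbar\in(0,1]$, put
\[
\tilde H_\hbar=-\frac{\hbar^2}{2}\triangle+V+\frac{\hbar^2}{12}R,
\qquad U_\hbar(t)=e^{-it\tilde H_\hbar/\hbar}.
\]
Feynman \cite{Feynman} described quantum propagators as limits of integrals over broken paths, and DeWitt \cite{DeWitt} found that a curvature term appears when the space is curved. On $\mathbb R^n$, convergence theorems were proved by Fujiwara \cite{Fujiwara} and Ichinose \cite{Ichinose}, among others. Miyanishi \cite{Miyanishi} treated free particles on compact locally symmetric spaces of rank one, with a spectral cutoff on the initial data. The general compact case is due to Fukushima \cite{Fukushima}; see also \cite{FukushimaRIMS}. A different construction on compact Lie groups is given in \cite{DMM}. Our purpose is to simplify the proof of the main theorem of \cite{Fukushima}.

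We recall its setting. Fix any $\rho>0$ smaller than the injectivity radius, and let
\[
N=\{(x,y)\in M\times M \mid d(x,y)<\rho\}.
\]
In Section \ref{sect_cm} we find $t_0\in(0,1]$ with the following property. For $0<t\le t_0$ and $(x,y)\in N$, among the trajectories of $H(x,\xi)=|\xi|^2/2+V(x)$ that go from $y$ to $x$ in time $t$, exactly one has the least initial momentum. Denote its projection to $M$ by $\gamma$. Its action and Morette--Van Vleck determinant are
\begin{align*}
S(t,x,y)&=\int_0^t\Bigl(\frac12|\dot\gamma(s)|^2-V(\gamma(s))\Bigr)\,ds,\\
D(t,x,y)&=g(x)^{-1/2}g(y)^{-1/2}\det\bigl(-\partial_{x_j}\partial_{y_k}S\bigr),
\end{align*}
where $g(x)=\det(g_{jk}(x))$ and the charts are positively oriented. We shall see that $D>0$. Given $\chi\in C_c^\infty(N;[0,1])$ equal to $1$ near the diagonal, define
\[
E_\hbar(t)u(x)=\frac{1}{(2\pi i\hbar)^{n/2}}\int_M\chi(x,y)\sqrt{D(t,x,y)}\,e^{iS(t,x,y)/\hbar}u(y)\,\vol(y),
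\]
with $i^{n/2}=e^{i\pi n/4}$. For a partition $\Delta=(t_1,\dots,t_L)$ of $t$, meaning that $t_j>0$ and $\sum t_j=t$, set
\[
|\Delta|=\max_j t_j,\qquad \mathcal E_\hbar(\Delta)=E_\hbar(t_L)\cdots E_\hbar(t_1).
\]
We write $\|\cdot\|$ for the $L^2$ norm and the $L^2$ operator norm, and $\|u\|_{H^s_\hbar}=\|(1-\hbar^2\triangle)^{s/2}u\|$.

\begin{theo}\label{theo_main}
For every $\chi$ as above and every $T>0$ there is $C>0$ such that
\begin{equation}\label{eq_main}
\|\mathcal E_\hbar(\Delta)-U_\hbar(t)\|_{H^s_\hbar\to L^2}\le C\,(t|\Delta|)^{s/2}
\end{equation}
for all $s\in[0,2]$, $\hbar\in(0,1]$, $t\in(0,T]$ and all partitions $\Delta$ of $t$ with $|\Delta|\le t_0$. In particular, for all $\varepsilon\in(0,1]$,
\begin{equation}\label{eq_original}
\bigl\|(\mathcal E_\hbar(\Delta)-U_\hbar(t))(1-\hbar^2\triangle)^{-(1+\varepsilon)/2}\bigr\|\le C\,t|\Delta|^\varepsilon .
\end{equation}
\end{theo}

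The inequality \eqref{eq_original} for $\varepsilon\le1/2$ is \cite[Theorem 1.1]{Fukushima}. We also recover \cite[Corollary 1.2]{Fukushima}.

\begin{coro}\label{coro_strong}
For each $u\in L^2(M)$, $\|\mathcal E_\hbar(\Delta)u-U_\hbar(t)u\|\to0$ as $|\Delta|\to0$, uniformly in $\hbar\in(0,1]$ and $t\in(0,T]$.
\end{coro}

\subsection{Outline of the proof}

As in \cite{Ichinose, Fukushima}, the convergence is deduced from two properties of a single step, stability and consistency. In \cite{Fukushima}, both rest on identifying $A^*A$, for an oscillatory integral operator $A$, with a semiclassical pseudodifferential operator on $M$. The stability then follows from the sharp G\aa rding inequality, and the consistency from symbol expansions and estimates on fractional Sobolev spaces. We replace this machinery by two direct arguments.
\begin{itemize}
\item \textit{Stability.} We freeze the coefficients of the kernel of $A^*A$ at a point $w$. This gives a Fourier multiplier, which Plancherel's theorem bounds with the exact constant. Averaging over $w$ with Gaussians of width $\sqrt{\hbar t}$ recovers the kernel up to an error of norm $O(\hbar t)$.
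\item \textit{Consistency.} We estimate the error only on $H^2_\hbar$. The error amplitudes are combinations of $t$ and the $y$-derivatives of the rescaled action, so an integration by parts gains a factor $t$. The other Sobolev orders follow at the very end, by splitting the spectrum once.
\end{itemize}

The ingredients have earlier sources. The rescaling of the classical flow and the WKB computation are taken from \cite{Fukushima}. The cutoff $\chi$ and the computation of the determinant in normal coordinates appear in \cite{Miyanishi}, which also bounds the error caused by $\chi$ in terms of an $H^2$ norm. Estimating $A^*A$ by nonstationary phase and Schur's test is H\"ormander's method \cite{Hormander73}. The Gaussian average is the idea behind the wave packet proof of the sharp G\aa rding inequality \cite{CF}, and our patching of charts is the IMS localization \cite{CFKS}. We use no result of \cite{Fukushima, Miyanishi}; only textbook facts are quoted.

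Section \ref{sect_red} reduces Theorem \ref{theo_main} to the stability and the consistency. Section \ref{sect_cm} contains the classical mechanics, and Section \ref{sect_osc} the two arguments above. Section \ref{sect_proof} completes the proof. Constants $C,c>0$ are independent of $t$, $\hbar$, $\Delta$ and $u$ unless stated otherwise.

\section{Reduction to stability and consistency}\label{sect_red}

For $u\in C^\infty(M)$, the function $E_\hbar(t)u(x)$ is smooth on $(0,t_0]\times M$. Put
\[
G_\hbar(t)u=(i\hbar\partial_t-\tilde H_\hbar)E_\hbar(t)u .
\]

\begin{theo}\label{theo_sc}
The following hold for $t\in(0,t_0]$, $\hbar\in(0,1]$ and $u\in C^\infty(M)$.
\begin{enumerate}
\item (Stability) $\|E_\hbar(t)\|\le e^{C\hbar t}$.
\item (Consistency) $\|G_\hbar(t)u\|\le C\hbar t\|u\|_{H^2_\hbar}$.
\item (Initial value) For fixed $\hbar$, $\|E_\hbar(t)u-u\|\to0$ as $t\to+0$.
\end{enumerate}
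\end{theo}

This theorem is proved in Section \ref{sect_proof}.

\begin{proof}[Proof of Theorem \ref{theo_main}]
For smooth $u$, the derivative of $r\mapsto U_\hbar(t-r)E_\hbar(r)u$ is $(i\hbar)^{-1}U_\hbar(t-r)G_\hbar(r)u$. Integrating and using statements 2 and 3, we get
\begin{equation}\label{eq_one_step}
\|E_\hbar(t)u-U_\hbar(t)u\|\le Ct^2\|u\|_{H^2_\hbar}\qquad(0<t\le t_0).
\end{equation}
This extends to $u\in H^2_\hbar$ by density.

Let $\Lambda=1-\hbar^2\triangle$. Since $2\tilde H_\hbar-\Lambda$ is multiplication by a uniformly bounded function, we have, for all real $r$,
\[
\|\Lambda U_\hbar(r)u\|\le2\|\tilde H_\hbar u\|+C\|u\|\le C\|\Lambda u\|.
\]
Now write
\begin{align*}
W&:=\mathcal E_\hbar(\Delta)-U_\hbar(t)\\
&=\sum_{j=1}^L E_\hbar(t_L)\cdots E_\hbar(t_{j+1})\bigl(E_\hbar(t_j)-U_\hbar(t_j)\bigr)U_\hbar(t_1+\dots+t_{j-1}),
\end{align*}
and put $\kappa=t|\Delta|$, so that $\sum t_j^2\le\kappa$. The stability and \eqref{eq_one_step} give
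\[
\|Wu\|\le(e^{CT}+1)\|u\|,\qquad \|Wu\|\le Ce^{CT}\|\kappa\Lambda u\|.
\]
Split $u=u_1+u_2$, where $u_1$ is the spectral projection of $u$ onto $\{\kappa\Lambda\le1\}$. For $0\le s\le2$,
\[
\|Wu\|\le C\bigl(\|\kappa\Lambda u_1\|+\|u_2\|\bigr)\le 2C\|(\kappa\Lambda)^{s/2}u\|,
\]
which is \eqref{eq_main}. Finally, $|\Delta|\le t$ implies $(t|\Delta|)^{(1+\varepsilon)/2}\le t|\Delta|^\varepsilon$ for $\varepsilon\le1$. This gives \eqref{eq_original}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_strong}]
For smooth $v$, the cases $s=0$ and $s=2$ of \eqref{eq_main} give $\|Wu\|\le C\|u-v\|+CT|\Delta|\,\|(1-\triangle)v\|$. First choose $v$ close to $u$, then take $|\Delta|$ small.
\end{proof}

\section{Low energy classical mechanics}\label{sect_cm}

\subsection{The lowest energy path and its action}

For $t\in\mathbb R$, let $\varphi^t_s$ be the Hamiltonian flow of $H_t=|\xi|^2/2+t^2V(x)$. It is complete, because the energy levels are compact, and it is smooth in all variables. Let $\pi:T^*M\to M$ be the projection. We identify vectors with covectors by $g$, so that $\pi\varphi^0_1(y,\eta)=\exp_y\eta$.

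\begin{lemm}\label{lemm_path}
There is $t_0\in(0,1]$ such that, for $(t,x,y)$ in a neighborhood of $[-t_0,t_0]\times\overline N$, the equation $\pi\varphi^t_1(y,\eta)=x$ has a unique solution $\eta(t,x,y)\in T^*_yM$ of least norm. The map $(t,x,y)\mapsto(t,y,\eta(t,x,y))$ is a diffeomorphism of this neighborhood onto an open set.
\end{lemm}

\begin{proof}
Choose $r$ strictly between $\rho$ and the injectivity radius, and consider
\[
Q_t(y,\eta)=(\pi\varphi^t_1(y,\eta),y)
\]
on the compact set $\{|\eta|\le r\}\subset T^*M$. The map $Q_0$ is an embedding, it sends $\{|\eta|=r\}$ outside $\overline N$, and it sends the zero section into $N$. These properties survive $C^1$-small perturbations, so they hold for $Q_t$ when $|t|<2t_0$ and $t_0$ is small.

For each $y$, the image of $\{|\eta|<r\}$ under $\pi\varphi^t_1(y,\cdot)$ therefore meets the connected set $\{x\mid d(x,y)\le\rho\}$ in a nonempty, relatively open and closed subset. So the image contains that set. Hence $(t,y,\eta)\mapsto(t,Q_t(y,\eta))$ is a diffeomorphism from $\{|t|<2t_0,\ |\eta|<r\}$ onto an open set containing $[-t_0,t_0]\times\overline N$. Its inverse defines $\eta(t,x,y)$, and every other solution has norm greater than $r$.
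\end{proof}

Put $q(s)=\pi\varphi^t_s(y,\eta(t,x,y))$ and
\[
\Phi(t,x,y)=\int_0^1\Bigl(\frac12|\dot q(s)|^2-t^2V(q(s))\Bigr)\,ds .
\]
This function is smooth and even in $t$, and equals $d(x,y)^2/2$ at $t=0$. Thus
\begin{equation}\label{eq_free}
\Phi(t,x,y)=\tfrac12d(x,y)^2+t^2\phi(t,x,y)
\end{equation}
with $\phi$ smooth. For $t>0$, Hamilton's equations show that $(q(s),p(s))$ is a trajectory of $H_t$ exactly when $(q(s/t),p(s/t)/t)$ is a trajectory of $H$. So Lemma \ref{lemm_path} provides the path used in the introduction, and $S=\Phi/t$.

We recall the first variation formula \cite[\S46]{Arnold}. For a smooth family of trajectories of a Hamiltonian $H$ going from $(y,\xi_0)$ to $(x,\xi_1)$ in time $t$, the differential of the action is $\xi_1\,dx-\xi_0\,dy-H\,dt$. Applied to $H_t$ with the duration fixed at $1$, it gives
\begin{equation}\label{eq_gen}
d_y\Phi=-\eta,\qquad \varphi^t_1(y,\eta)=(x,d_x\Phi).
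\end{equation}
Applied to $H$, it gives the Hamilton--Jacobi equation
\begin{equation}\label{eq_hj}
\partial_tS+\tfrac12|\nabla_xS|^2+V(x)=0 .
\end{equation}

\subsection{The Morette--Van Vleck determinant}

By \eqref{eq_gen}, $D=t^{-n}D_\Phi$, where
\begin{equation}\label{eq_jac}
D_\Phi(t,x,y)=g(x)^{-1/2}g(y)^{-1/2}\det(\partial\eta/\partial x).
\end{equation}
This function is smooth and nowhere zero on $[-t_0,t_0]\times\overline N$, by Lemma \ref{lemm_path}.

\begin{prop}\label{prop_mvv}
The function $D_\Phi$ is positive, and $a=\sqrt{D_\Phi}$ satisfies
\begin{equation}\label{eq_diag}
a(0,y,y)=1,\qquad \triangle_xa(0,x,y)|_{x=y}=R(y)/6 .
\end{equation}
Moreover, for $t>0$,
\begin{equation}\label{eq_transport}
\partial_t\sqrt D+g(\nabla_xS,\nabla_x\sqrt D)+\tfrac12\sqrt D\,\triangle_xS=0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $y$ and use normal coordinates centered there. Then $\eta(0,x,y)=x$, so $D_\Phi(0,x,y)=g(x)^{-1/2}$. Positivity follows by continuity in $t$. The standard expansion $g(x)^{1/2}=1-\frac16\sum\mathrm{Ric}_{jk}(y)x_jx_k+O(|x|^3)$ yields
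\[
a(0,x,y)=1+\tfrac1{12}\sum\mathrm{Ric}_{jk}(y)x_jx_k+O(|x|^3),
\]
which proves \eqref{eq_diag}.

Next let $\zeta_k=-\partial_{y_k}S$, so that $d_x\zeta_1\wedge\dots\wedge d_x\zeta_n=D\,\vol(x)$. Let $\mathcal L$ be the Lie derivative along $\nabla_xS$. Differentiating \eqref{eq_hj} in $y_k$ gives $(\partial_t+\mathcal L)\zeta_k=0$. Since $\partial_t+\mathcal L$ is a derivation commuting with $d_x$, it also annihilates $D\,\vol$. This says that $\partial_tD+g(\nabla_xS,\nabla_xD)+D\triangle_xS=0$. Divide by $2\sqrt D$ to get \eqref{eq_transport}.
\end{proof}

\section{Estimates for oscillatory integral operators}\label{sect_osc}

\subsection{Two key estimates}

An \textit{amplitude} is a function $b\in C_c^\infty([0,t_0]\times N)$, extended by zero to $[0,t_0]\times M\times M$. Its support may meet $t=0$ and $t=t_0$. For $t\in(0,t_0]$, put $\tau=\hbar t\le1$ and
\[
T[b]u(x)=\frac1{(2\pi i\tau)^{n/2}}\int_M b(t,x,y)e^{i\Phi(t,x,y)/\tau}u(y)\,\vol(y).
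\]
Thus $E_\hbar(t)=T[\chi a]$. In this section, constants may depend on $b$.

\begin{theo}\label{theo_L2}
For every amplitude $b$,
\[
\|T[b]\|^2\le\sigma+C\tau,\qquad\text{where } \sigma=\sup\frac{|b|^2}{D_\Phi}.
\]
\end{theo}

\begin{theo}\label{theo_van}
Let $b$ be an amplitude, $u\in C^\infty(M)$, and $Z=\{(0,y,y)\mid y\in M\}$.
\begin{enumerate}
\item If $b=0$ on $Z$, then $\|T[b]u\|\le Ct\|u\|_{H^1_\hbar}$.
\item If $b=0$ near $Z$, then $\|T[b]u\|\le Ct^2\|u\|_{H^2_\hbar}$.
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{theo_L2}}

We suppress $t$ from the notation; all bounds are uniform in $t\in[0,t_0]$. Using a cutoff equal to $1$ near $[0,t_0]\times\overline N$, we regard $\Phi$ as a smooth function on $[0,t_0]\times M\times M$. For a kernel $K$, write $K[u]=\iint K(y,z)u(y)\overline{u(z)}$, the integrals being taken with respect to volume. We use two standard facts.
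\begin{itemize}
\item \textit{Nonstationary phase} \cite[Theorem 7.7.1]{Hormander}. Suppose that $f$ and a real function $\psi$ range over a bounded subset of $C^\infty(M)$, with $|d\psi|\ge c$ on $\supp f$. Then $|\int_M fe^{i\lambda\psi}\,\vol|\le C_k(1+\lambda)^{-k}$ for all $\lambda\ge0$ and all $k$.
\item \textit{Schur's test.} If the integrals of $|K|$ in each variable separately are at most $A$, then $|K[u]|\le A\|u\|^2$. In particular, on $M$ or on $\mathbb R^n$,
\begin{equation}\label{eq_schur}
|K(y,z)|\le C\tau^{1-n}\Bigl(1+\frac{d(y,z)}\tau\Bigr)^{-n-1}
\ \Longrightarrow\ |K[u]|\le C'\tau\|u\|^2 .
\end{equation}
\end{itemize}
We have $\|T[b]u\|^2=K[u]$, where
\[
K(y,z)=\frac1{(2\pi\tau)^n}\int_M b(x,y)\overline{b(x,z)}\,e^{i(\Phi(x,y)-\Phi(x,z))/\tau}\,\vol(x).
\]
In Steps 1--3 we fix $y_0\in M$ and prove that
\begin{equation}\label{eq_local}
K[u]\le(\sigma+C\tau)\|u\|^2
\end{equation}
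for $u$ supported in a small neighborhood of $y_0$. Step 4 removes this restriction.

\medskip
\textbf{Step 1. The kernel in a chart.} Take coordinates near $y_0$ in which $g(y)=1$, so that the volume is Lebesgue measure. These are obtained from any chart by replacing $y_1$ with $\int_0^{y_1}g(s,y_2,\dots,y_n)^{1/2}ds$. For $y,z$ in a small coordinate ball $B$ about $y_0$,
\[
\Phi(x,y)-\Phi(x,z)=\Psi\cdot(y-z),\qquad
\Psi(x,y,z)=\int_0^1(\partial_y\Phi)(x,z+s(y-z))\,ds .
\]
If $d(x,y_0)\le\rho$, then $\Psi(x,y_0,y_0)=-\eta(x,y_0)$, which has an invertible $x$-differential. By compactness, we can shrink $B$ so that
\begin{equation}\label{eq_nondeg}
|d_x(\Psi\cdot v)|\ge c|v|\qquad(y,z\in B,\ d(x,y)\le\rho,\ v\in\mathbb R^n).
\end{equation}

Let $u$ be supported in the concentric ball of half the radius. Multiply $b$ by a function of $y$ in $C_c^\infty(B;[0,1])$ that equals $1$ on this smaller ball. This does not change $T[b]u$ and does not increase $\sup|b|^2/D_\Phi$. We may therefore assume that $b$ is supported in $\{y\in B\}$. Then
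\[
K(y,z)=\tau^{-n}F\Bigl(y,z,\frac{y-z}\tau\Bigr),
\]
where
\[
F(y,z,v)=\frac1{(2\pi)^n}\int_M b(x,y)\overline{b(x,z)}\,e^{i\Psi(x,y,z)\cdot v}\,\vol(x)
\]
is extended by zero to a smooth function on $\mathbb R^{3n}$. Differentiating in $(y,z)$ produces integrals of the same kind, multiplied by polynomials in $v$. Hence \eqref{eq_nondeg} and nonstationary phase with $\lambda=|v|$ give
\begin{equation}\label{eq_F}
|\partial^\alpha_{y,z}F(y,z,v)|\le C(1+|v|)^{-n-3}\qquad(|\alpha|\le2).
\end{equation}

\textbf{Step 2. Frozen coefficients.} For $w\in B$, change variables from $x$ to $\eta=\eta(x,w)=-\Psi(x,w,w)$. Since $d\eta=D_\Phi\,\vol(x)$ by \eqref{eq_jac},
\[
F(w,w,v)=\frac1{(2\pi)^n}\int_{\mathbb R^n}p_w(\eta)e^{-i\eta\cdot v}\,d\eta,\qquad 0\le p_w\le\sigma .
\]
Here $p_w$ is $|b|^2/D_\Phi$ written in the variable $\eta$ and extended by zero. For $w\notin B$ the same formula holds with $p_w=0$. By Plancherel's theorem, the kernel $K_w(y,z)=\tau^{-n}F(w,w,(y-z)/\tau)$ satisfies
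\begin{equation}\label{eq_frozen}
K_w[f]=\frac1{(2\pi)^n}\int_{\mathbb R^n}p_w(\tau\xi)|\hat f(\xi)|^2\,d\xi\le\sigma\|f\|^2 ,
\end{equation}
where $\hat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$.

\medskip
\textbf{Step 3. The Gaussian average.} Let $h_w(y)=(\pi\tau)^{-n/4}e^{-|y-w|^2/2\tau}$ and
\[
\tilde K(y,z)=\int_{\mathbb R^n}h_w(y)h_w(z)K_w(y,z)\,dw .
\]
Since $\int h_w(y)^2dw=1$, \eqref{eq_frozen} gives
\[
\tilde K[u]=\int K_w[h_wu]\,dw\le\sigma\|u\|^2 .
\]
It remains to compare $\tilde K$ with $K$. Put $m=(y+z)/2$ and $v=(y-z)/\tau$. Then $h_w(y)h_w(z)=e^{-\tau|v|^2/4}h_w(m)^2$, and so
\[
\tau^n\tilde K(y,z)=e^{-\tau|v|^2/4}\int h_w(m)^2F(w,w,v)\,dw .
\]
The probability measure $h_w(m)^2dw$ has mean $m$, and $\int|w-m|^2h_w(m)^2dw=n\tau/2$. When we expand $F(w,w,v)$ about $w=m$, the linear term therefore integrates to zero. Using \eqref{eq_F} and $|y-m|=|z-m|=\tau|v|/2$, we obtain
\begin{align*}
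\Bigl|\int h_w(m)^2F(w,w,v)\,dw-F(m,m,v)\Bigr|&\le C\tau(1+|v|)^{-n-3},\\
|F(m,m,v)-F(y,z,v)|&\le C\tau|v|(1+|v|)^{-n-3},\\
(1-e^{-\tau|v|^2/4})\,|F(y,z,v)|&\le C\tau|v|^2(1+|v|)^{-n-3}.
\end{align*}
Together these give $|\tilde K-K|\le C\tau^{1-n}(1+|v|)^{-n-1}$. Now \eqref{eq_schur} proves \eqref{eq_local}.

\medskip
\textbf{Step 4. Patching.} We return to the original amplitude $b$ and first show that
\begin{equation}\label{eq_decay}
|K(y,z)|\le C\tau^{-n}\bigl(1+d(y,z)/\tau\bigr)^{-n-2}\qquad(y,z\in M).
\end{equation}
By \eqref{eq_gen}, $y=\pi\varphi^t_{-1}(x,d_x\Phi(x,y))$ on $\overline N$. The flow is Lipschitz on compact sets, so
\[
d(y,z)\le C|d_x\Phi(x,y)-d_x\Phi(x,z)|\qquad\text{if }(x,y),(x,z)\in\overline N .
\]
For $y\ne z$, the functions $\psi=(\Phi(\cdot,y)-\Phi(\cdot,z))/d(y,z)$ are bounded in $C^\infty(M)$ by the mean value theorem. Nonstationary phase with $\lambda=d(y,z)/\tau$ now gives \eqref{eq_decay}. The case $y=z$ is trivial.

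Choose finitely many real $\theta_j\in C^\infty(M)$ with $\sum\theta_j^2=1$, each supported in a neighborhood where \eqref{eq_local} holds. Then
\[
K[u]=\sum_jK[\theta_ju]+K'[u],\qquad
K'(y,z)=\Bigl(1-\sum_j\theta_j(y)\theta_j(z)\Bigr)K(y,z).
\]
The factor in parentheses vanishes at $y=z$, so it is $O(d(y,z))$. By \eqref{eq_decay} and \eqref{eq_schur}, $|K'[u]|\le C\tau\|u\|^2$. Since $\sum\|\theta_ju\|^2=\|u\|^2$, the inequality \eqref{eq_local} holds for every $u\in L^2(M)$. \qed

\subsection{Proof of Theorem \ref{theo_van}}

Choose real vector fields $X_1,\dots,X_J$ that span every tangent space of $M$, and let them act in the variable $y$. The identity $\|u\|_{H^1_\hbar}^2=\|u\|^2+\|\hbar\nabla u\|^2$ and the elliptic estimate $\|X_kX_ju\|\le C(\|\triangle u\|+\|u\|)$ imply
\begin{equation}\label{eq_sob}
\|\hbar X_ju\|\le C\|u\|_{H^1_\hbar},\qquad \|\hbar X_ju\|_{H^1_\hbar}\le C\|u\|_{H^2_\hbar}.
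\end{equation}

Put $f_0=t$ and $f_j=X_j\Phi=-\langle\eta,X_j\rangle$ for $1\le j\le J$. These functions vanish simultaneously only where $t=0$ and $\eta=0$, that is, on $Z$. We claim that an amplitude $b$ vanishing on $Z$ can be written as
\begin{equation}\label{eq_division}
b=\sum_{j=0}^Jb_jf_j
\end{equation}
with amplitudes $b_j$. By a partition of unity, it is enough to check this locally. Away from $Z$, take $b_j=bf_j/\sum_kf_k^2$. Near a point of $Z$, select $n$ of the $X_j$ forming a frame. By Lemma \ref{lemm_path}, the corresponding $f_j$, together with $t$ and coordinates for $y$, form a coordinate system. In it, $Z$ is the set where $t$ and these $f_j$ vanish, so Taylor's formula gives \eqref{eq_division}. Note that if $b$ vanishes near $Z$, the formula $b_j=bf_j/\sum_k f_k^2$ works globally, and every $b_j$ vanishes near $Z$ too.

For $j\ge1$ we have $f_je^{i\Phi/\tau}=-i\hbar tX_je^{i\Phi/\tau}$. Insert \eqref{eq_division} into $T[b]u$ and integrate by parts in $y$. The result is
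\begin{equation}\label{eq_ibp}
T[b]u=t\Bigl(T[b_0]u+i\hbar\sum_{j=1}^JT[\dv_y(b_jX_j)]u+i\sum_{j=1}^JT[b_j](\hbar X_ju)\Bigr).
\end{equation}
All operators $T[\,\cdot\,]$ on the right are uniformly bounded on $L^2$ by Theorem \ref{theo_L2}. With \eqref{eq_sob}, this proves statement 1.

If $b$ vanishes near $Z$, then so do all the amplitudes on the right of \eqref{eq_ibp}. Applying statement 1 to each term gives a second factor $t$, and \eqref{eq_sob} yields statement 2. \qed

\section{Proof of stability and consistency}\label{sect_proof}

We now prove the three statements of Theorem \ref{theo_sc}.

\subsection{Stability}

For $b=\chi a$ we have $|b|^2/D_\Phi=\chi^2\le1$. Theorem \ref{theo_L2} gives $\|E_\hbar(t)\|^2\le1+C\hbar t\le e^{C\hbar t}$. \qed

\subsection{Consistency}

Let $A=\chi\sqrt D=t^{-n/2}\chi a$. With all spatial derivatives taken in $x$,
\begin{align*}
e^{-iS/\hbar}(i\hbar\partial_t-\tilde H_\hbar)(Ae^{iS/\hbar})
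={}&-\bigl(\partial_tS+\tfrac12|\nabla S|^2+V\bigr)A\\
&+i\hbar\bigl(\partial_tA+g(\nabla S,\nabla A)+\tfrac12A\triangle S\bigr)\\
&+\hbar^2\bigl(\tfrac12\triangle A-\tfrac1{12}RA\bigr).
\end{align*}
The first line vanishes by \eqref{eq_hj}. The second equals $i\hbar\sqrt D\,g(\nabla S,\nabla\chi)$ by \eqref{eq_transport}. Therefore
\[
G_\hbar(t)=\hbar^2T[r_0]+i\hbar t^{-1}T[r_1],
\]
with the amplitudes
\[
r_0=\tfrac12\triangle_x(\chi a)-\tfrac1{12}R(x)\chi a,\qquad r_1=a\,g(\nabla_x\Phi,\nabla_x\chi).
\]
Since $\chi=1$ near the diagonal, $r_1$ vanishes near $Z$, and $r_0$ vanishes on $Z$ by \eqref{eq_diag}. Theorem \ref{theo_van} gives
\[
\|G_\hbar(t)u\|\le C\hbar^2t\|u\|_{H^1_\hbar}+C\hbar t\|u\|_{H^2_\hbar}\le C\hbar t\|u\|_{H^2_\hbar}.
\]
This is the consistency. \qed

\subsection{Initial value}

Fix $\hbar$ and $u\in C^\infty(M)$; constants here may depend on both. Substitute $y=\exp_xv$, and denote the Jacobian by $j_x(v)$, so that $j_x(0)=1$. By \eqref{eq_free},
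\[
E_\hbar(t)u(x)=\frac1{(2\pi i\tau)^{n/2}}\int_{T_xM}e^{i|v|^2/2\tau}f_{t,x}(v)\,dv,
\]
where
\[
f_{t,x}(v)=(\chi ae^{it\phi/\hbar})(t,x,\exp_xv)\,u(\exp_xv)\,j_x(v)\qquad(|v|<\rho),
\]
and $f_{t,x}(v)=0$ otherwise. These functions are smooth, with derivatives of each order bounded uniformly in $t$ and $x$. Taking the Fourier transform of the Gaussian, we find
\[
E_\hbar(t)u(x)=\frac1{(2\pi)^n}\int e^{-i\tau|\xi|^2/2}\hat f_{t,x}(\xi)\,d\xi=f_{t,x}(0)+O(\tau),
\]
uniformly in $x$. By \eqref{eq_diag}, $f_{t,x}(0)=a(t,x,x)e^{it\phi(t,x,x)/\hbar}u(x)$ tends to $u(x)$ uniformly as $t\to+0$. This completes the proof of Theorem \ref{theo_sc}, and hence of Theorem \ref{theo_main}. \qed

\end{document}
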